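\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Finiteness theorems for tuples of real quadratic fields with small units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Class number, regulator, real quadratic field, Pell equation, Subspace Theorem}
\subjclass[2020]{Primary 11R11; Secondary 11R29, 11D09, 11J87.}

\begin{document}

\begin{abstract}
Given $A\geq1$ and any $k\geq 729A^3$ distinct squarefree positive integers $a_1,\dots,a_k$,
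we prove that for \emph{every} sufficiently large squarefree $d$, one of the fields
$\QQ(\sqrt{a_1d}),\dots,\QQ(\sqrt{a_kd})$ has fundamental unit larger than $d^A$.
We prove a similar finiteness theorem for values of polynomials, and we obtain the
sharp bound $O(\sqrt x)$ for the number of occurrences up to $x$ of any long linear
pattern of small units.
\end{abstract}

\maketitle

\section{Introduction}

The class number $h_K$, the regulator $R_K$ and the discriminant $\Delta$ of a real quadratic
field $K$ are related by Dirichlet's formula
\begin{equation}\label{eq:cnf}
h_K=\frac{\sqrt{\Delta}\,L(1,\chi_\Delta)}{2R_K}.
\end{equation}
The basic obstacle to finding fields with small class number is thus the lack of lower
bounds for $R_K$. One expects $R_K$ to be usually close to $\sqrt\Delta$, but the
trivial bound is of order $\log\Delta$, and special constructions such as
Yamamoto's \cite{yamamoto} only reach a fixed power of $\log \Delta$.

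Let $\eps_D=u+v\sqrt D$ be the fundamental solution of $u^2-Dv^2=1$, with $\eps_D=\infty$
unless $D$ is a positive non-square. Hooley \cite{hooley} conjectured that, for fixed $A>1/2$,
the number of $D\leq x$ with $\eps_D\leq D^A$ has order $x^{1/2}(\log x)^2$.
This number was shown to be $o(x)$ for $A<3/2$ by Hooley, for $A<7/4$ by Fouvry and
Jouve \cite{fj}, and for $A<3$ by Reuss \cite{reuss}. Recently Diao \cite{diao} proved
that it is $O(x^{1-c/A^2})$ for every $A\geq3$. These counting results leave room for a large
exceptional set, and so give no information on a prescribed integer or on a very thin set.

In the opposite direction, Cherubini, Fazzari, Granville, Kala and Yatsyna \cite{cfgky}
discovered that small units occur in arbitrarily long runs. For every $k$ they found
$\gg_k\sqrt x$ integers $d\leq x$ with
\begin{equation}\label{eq:runs}
\eps_{d+j}\leq 5(d+j),\qquad j=1,\dots,k,
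\end{equation}
and they deduced that $k$ consecutive fields can all have class numbers of essentially maximal size.
Our main theorem shows that this phenomenon disappears when the translates of $d$ are
replaced by its multiples. It allows only finitely many exceptions.

\begin{theorem}\label{T1}
Let $a_1,\dots,a_k$ be distinct squarefree positive integers. For every sufficiently large
squarefree $d$ we have
\[
\max_{1\leq j\leq k} R_{\QQ(\sqrt{a_jd}\,)}>\tfrac19\,k^{1/3}\log d.
\]
The same bound holds for $\max_j\log\eps_{a_jd}$ and every sufficiently large integer $d$.
\end{theorem}

In other words, fix $A\geq1$ and a number $y$, as large as we please. Once $d$ is large, fewer than
$729A^3$ of the fields $\QQ(\sqrt{ad})$ with $a\leq y$ have regulator at most $A\log d$.
By \eqref{eq:cnf}, all the others have class number less than
$\sqrt\Delta\,L(1,\chi_\Delta)/(2A\log d)$. It follows that in any infinite tower of real
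multiquadratic fields, however thin, almost all quadratic subfields have fundamental unit
larger than any fixed power of the discriminant (Corollary~\ref{cor}).

The difference between multiples and translates lies in the leading coefficients.
Call positive integers \emph{independent} if no non-empty subproduct of them is a square.

\begin{theorem}\label{T2}
Let $f_1,\dots,f_k\in\ZZ[X]$ be non-constant polynomials with independent positive leading
coefficients $a_1,\dots,a_k$, and let $E$ be the sum of their degrees. For every sufficiently large
integer $n$ we have
\[
\max_{1\leq j\leq k}\log\eps_{f_j(n)}>\frac{E\log n}{100\sqrt{k\log 2E}}.
\]
If $f_j=a_jX$ for all $j$, the right-hand side may be replaced by $\sqrt{k/32}\,\log n$.
\end{theorem}

For a single such polynomial with non-square leading coefficient, Schinzel \cite{schinzel}
showed that the period of the continued fraction of $\sqrt{f(n)}$ is unbounded, which concerns
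infinitely many $n$ rather than all of them. Results for all large $n$ are known along certain
exponential sequences, by work of Bugeaud and Luca \cite{bl} and Scremin \cite{scremin}.

When the leading coefficients are unrestricted, \eqref{eq:runs} rules out finiteness.
We show that no long linear pattern is more frequent than the one constructed in \cite{cfgky}.

\begin{theorem}\label{T3}
For every $A\geq1$ there is $k_0(A)$ with the following property. Let $k\geq k_0(A)$ and let
$f_j=a_jX+b_j\in\ZZ[X]$, with $a_j>0$, for $j=1,\dots,k$. Assume that no quotient $f_i/f_j$
with $i\neq j$ is the square of a rational number. Then
\[
\big|\{n\leq x:\ \eps_{f_j(n)}\leq n^A\ \text{ for } j=1,\dots,k\}\big|\ll\sqrt x.
\]
\end{theorem}

In particular, for $A>1$ and $k\geq k_0(A)$, the number of $d\leq x$ such that
$\eps_{d+1},\dots,\eps_{d+k}\leq d^A$ has order exactly $\sqrt x$.

\medskip

The idea behind Theorems \ref{T1} and \ref{T2} is to multiply the $k$ units together.
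If each is at most $d^A$, then a product $\prod_j\eps_{a_jd}^{\pm1}$ with random signs
typically has size $d^{O(A\sqrt k)}$. On the other hand, half of the terms obtained by expanding
such a product are divisible by $d^{k/4}$. For large $k$ this produces many unusually small linear
forms at an integer point. Their coefficients lie in the fixed field
$\QQ(\sqrt{a_1},\dots,\sqrt{a_k})$, although the units do not, so Schmidt's Subspace Theorem
applies. The Galois group of the same field is then used to exclude the exceptional subspaces.

The square-root cancellation plays the same role here as in the proof of Roth's theorem, and the
use of a common divisor is in the spirit of Bugeaud, Corvaja and Zannier \cite{bcz}.
In Section~\ref{S3} we use the Harder--Narasimhan argument of Faltings and W\"ustholz \cite{fw}.
The first step of Section~\ref{S4}, an auxiliary relation that is linear in the Pell solution and
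leads to square values of a polynomial, is a version of the method of Diao \cite{diao}.

\subsection*{Heuristic}
According to Hooley's conjecture, and to the heuristic in \cite{cfgky}, an integer $D$ has a small
unit with probability $D^{-1/2+o(1)}$. If these events were independent for $k$ linear forms, there
would be finitely many simultaneous occurrences as soon as $k\geq3$. Two multiples are indeed
not enough: the equation $3u^2-2v^2=1$ gives infinitely many $d$ with $2d+1=u^2$ and $3d+1=v^2$,
and then $\eps_{2d},\eps_{3d}\ll\sqrt d$. Theorems~\ref{T1} and~\ref{T2} confirm the
predicted finiteness when $k$ is large in terms of $A$, and Theorem~\ref{T3} bounds the extent to
which it can fail for other linear patterns.

We are not able to take $k$ independent of $A$, and Hooley's conjecture itself remains open.
Because of the Subspace Theorem, the thresholds for $d$ and $n$ are ineffective.

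\medskip

Implied constants may depend on $A$ and on the $a_j$ or $f_j$. For $S\subseteq\{1,\dots,k\}$ and
$w\in\{\pm1\}^k$ we write $w_S=\prod_{j\in S}w_j$, and for real $t$ we put $t_+=\max(t,0)$.

\section{Proof of Theorem \ref{T1}}\label{S2}

We begin with a set-up that serves for both Theorem \ref{T1} and Theorem \ref{T2}.
Put $D_j=f_j(n)$, where in Theorem~\ref{T1} we take $n=d$ and $f_j=a_jX$.
Suppose that the $k$ quantities to be estimated are all at most $A\log n$ for infinitely many $n$.
Then there are an infinite set $\cN$ of positive integers, real numbers $r_j\leq A$, and positive
integers $u_j=u_j(n)$, $v_j=v_j(n)$ such that
\begin{equation}\label{eq:size}
\big|u_j\pm v_j\sqrt{D_j}\big|=n^{\pm r_j+o(1)}\qquad (n\in\cN,\ n\to\infty).
\end{equation}
For Pell solutions it suffices to pass to a subsequence on which each $\log\eps_{D_j}/\log n$ converges.
For regulators we do the same with $u_j+v_j\sqrt{D_j}$ equal to $2a_j$ times the fundamental unit
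of the field. This has integer coordinates, because $s^2\mid a_jd$ implies $s\mid a_j$ when $d$ is squarefree.
Note that $r_j\geq1/2$, since $v_j\geq1$. In particular $A\geq 1/2$.

For $w\in\{\pm1\}^k$ let $\alpha_w=\prod_j(u_j+w_jv_j\sqrt{D_j})$, and write $r=(r_1,\dots,r_k)$.
By orthogonality of the characters $w\mapsto w_S$, and by \eqref{eq:size},
\begin{equation}\label{eq:fourier}
\prod_{j\in S}v_j\sqrt{D_j}\,\prod_{j\notin S}u_j=2^{-k}\sum_w w_S\,\alpha_w,
\qquad |\alpha_w|=n^{w\cdot r+o(1)}.
\end{equation}

Let $F=\QQ(\sqrt{a_1},\dots,\sqrt{a_k})\subset\RR$ and $\theta_S=\prod_{j\in S}\sqrt{a_j}$.
For $\sigma\in\Gal(F/\QQ)$ we have $\sigma\theta_S=\chi_S(\sigma)\theta_S$, where $\chi_S$ is a
character with values $\pm1$. We shall work with vectors indexed by a family $\cF$ of
subsets $S$, and we denote by $T_\sigma$ the diagonal matrix $(\chi_S(\sigma))_{S\in\cF}$.
If $U$ is a vector space over $\QQ$, we write $U_F=U\otimes F$.

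\medskip

The Subspace Theorem \cite[Chapter VI]{schmidt} states the following. Let $t\geq 2$, let $L_1,\dots,L_t$
be linearly independent linear forms in $t$ variables with algebraic coefficients, and let $\delta>0$.
Then the non-zero $y\in\ZZ^t$ with $\prod_i|L_i(y)|<\|y\|^{-\delta}$ lie in finitely many proper
subspaces of $\QQ^t$. We use it through the next lemma.

\begin{lemma}\label{L:descent}
For $n\in\cN$, let $x(n)\in\ZZ^{\cF}$ satisfy $1\leq|x_S(n)|\leq n^{O(1)}$ for all $S\in\cF$.
Let $U_0$ be a space of rational linear forms on $\QQ^\cF$ that contains one of the coordinates.
Then there is a proper subspace $U_1\subset U_0$ with the following property. If
$\ell_1,\dots,\ell_t\in (U_0)_F$ project to a basis of $(U_0/U_1)_F$, and
\[
\prod_{i=1}^t|\ell_i(x(n))|\leq n^{\nu+o(1)}\qquad(n\in\cN),
\]
then $\nu\geq0$.
\end{lemma}

\begin{proof}
Choose $U_1\subseteq U_0$ of maximal dimension among the subspaces that annihilate $x(n)$
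for infinitely many $n\in \cN$, and restrict to these $n$. No coordinate of $x(n)$ vanishes,
so $U_1\neq U_0$. Take forms with integer coefficients that give a basis of $U_0/U_1$, and let
$y(n)\in\ZZ^t$ be the vector of their values at $x(n)$. For the same reason $y(n)\neq0$,
and clearly $\|y(n)\|\leq n^{O(1)}$. We can write $\ell_i(x(n))=L_i(y(n))$ with linearly
independent forms $L_i$ over $F$.

Suppose that $\nu<0$. If $t=1$, this is absurd, as $|y(n)|\geq 1$. If $t\geq2$, the Subspace Theorem
gives a non-zero rational form that vanishes at $y(n)$ for infinitely many $n$. This contradicts
the maximality of $U_1$.
\end{proof}

To find good forms $\ell_i$, assume for the moment that $k=2\kappa\geq 2$, and let $\cF$ be the family
of all subsets with $\kappa$ elements. Let $C$ be the symmetric matrix with entries $C_{S,S}=\kappa$,
$C_{S,S'}=1$ if $|S\cap S'|=\kappa-1$, and $0$ otherwise. So $C-\kappa\,\mathrm{Id}$ is the adjacency matrix of a
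Johnson graph, whose spectral decomposition is classical (see, e.g.,~\cite{filmus}).
To state it, identify $c\in\QQ^\cF$ with the polynomial $c(X)=\sum_Sc_S\prod_{j\in S}X_j$.
Then $\QQ^\cF$ is the orthogonal sum of spaces $V_0,\dots,V_\kappa$, and $C$ acts on $V_s$ as
multiplication by $s(s+1)$. The space $V_s$ is spanned by the products of $\kappa-s$ differences
$X_i-X_j$ in disjoint pairs of variables with the elementary symmetric polynomial of degree $s$ in
the remaining $2s$ variables. Such a product is non-zero at $w\in\{\pm1\}^{2\kappa}$ only if the two signs in
each pair are opposite. Hence
\begin{equation}\label{eq:spin}
c(w)=0\qquad\text{whenever }c\in V_s\text{ and }|w_1+\dots+w_{2\kappa}|>2s.
\end{equation}

\begin{lemma}\label{L:johnson}
Let $a_1,\dots,a_{2\kappa}$ be distinct and squarefree, and let $Z\subseteq\QQ^\cF$ be a subspace of
dimension $t\geq1$. There are vectors $c^{(i)}\in V_{s_i}$, for $i=1,\dots,t$, with
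$s_1+\dots+s_t\leq t\sqrt\kappa$, such that the forms
$x\mapsto\sum_Sc^{(i)}_S\theta_Sx_S$ are linearly independent on $Z_F$.
\end{lemma}

\begin{proof}
Let $Y=\{(\theta_Sx_S)_S:\ x\in Z_F\}$. Let $Y_s$ be the subspace of $Y$ orthogonal to
$V_0,\dots,V_{s-1}$, and let $m_s=\dim Y_s-\dim Y_{s+1}$. For each $s$, choose $m_s$ vectors
in $V_s$ that cut out $Y_{s+1}$ inside $Y_s$. Since $Y_0=Y$ and $Y_{\kappa+1}=0$, we obtain
$t$ vectors that are independent as functionals on $Y$. By the Cauchy--Schwarz inequality it is
now enough to prove that
\begin{equation}\label{eq:casimir}
\sum_s m_s\,s(s+1)\leq\kappa t.
\end{equation}

Applying $\sigma\in\Gal(F/\QQ)$ to all coordinates sends $Y$ to $T_\sigma Y$, because $Z$ is rational,
and it fixes each $V_s$. Therefore $T_\sigma Y$ gives rise to the same numbers $m_s$ as $Y$.
Extend scalars to $\RR$, and let $\Pi$ be the orthogonal projection onto $Y$.
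The space $T_\sigma Y$ has an orthonormal basis made up, for each $s$, of $m_s$ vectors
orthogonal to $V_0,\dots,V_{s-1}$. Each such vector $e$ satisfies $\langle Ce,e\rangle\geq s(s+1)$, and so
\[
\sum_s m_s\,s(s+1)\leq\tr(CT_\sigma\Pi T_\sigma)=\tr(T_\sigma CT_\sigma\Pi).
\]
Now we average over $\sigma$. If $S$ and $S'$ differ by exchanging $i$ and $j$, then
$\chi_S\chi_{S'}$ is non-trivial, as $a_ia_j$ is not a square. The average of
$T_\sigma CT_\sigma$ is therefore $\kappa\,\mathrm{Id}$, and \eqref{eq:casimir} follows from $\tr\Pi=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that \eqref{eq:size}, with all $r_j\leq A$, forces $k\leq620A^3$.
This is false for $A=k^{1/3}/9$, so the theorem will follow.

The interval $[0,A]$ is covered by at most $8A+1\leq10A$ intervals of length $1/8$. Hence we can
find $r_0\in[0,A]$ and an even number $2\kappa\geq k/(10A)-1$ of indices with $|r_j-r_0|\leq1/16$.
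It suffices to prove $\kappa\leq 29A^2$, since then $k\leq10A(58A^2+1)\leq620A^3$.
We may assume that $\kappa\geq1$, discard the other indices, and number the remaining ones from $1$ to $2\kappa$.

For $|S|=\kappa$ define the positive integer $x_S=\prod_{j\in S}v_j\prod_{j\notin S}u_j$.
As $D_j=a_jn$, the identity \eqref{eq:fourier} gives
\[
\sum_Sc_S\theta_Sx_S=2^{-2\kappa}n^{-\kappa/2}\sum_wc(w)\,\alpha_w.
\]
We have $w\cdot r\leq A|w_1+\dots+w_{2\kappa}|+\kappa/8$. So for fixed $c\in V_s$ we deduce from \eqref{eq:spin} that
\[
\Big|\sum_Sc_S\theta_Sx_S\Big|\leq n^{2As-3\kappa/8+o(1)}.
\]
Apply Lemma \ref{L:descent} with $U_0$ the space of all rational forms, and then
Lemma \ref{L:johnson} with $Z$ the common kernel of the forms in $U_1$. The product of the
resulting $t$ forms at $x(n)$ is at most $n^{t(2A\sqrt\kappa-3\kappa/8)+o(1)}$ in absolute value.
Hence $2A\sqrt\kappa\geq3\kappa/8$, that is, $\kappa\leq256A^2/9<29A^2$.
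\end{proof}

\begin{corollary}\label{cor}
Let $L_1\subsetneq L_2\subsetneq\cdots$ be real multiquadratic fields and let $A\geq1$.
The proportion of quadratic subfields $K\subseteq L_i$ with $R_K\leq A\log\Delta_K$ tends to
zero as $i\to\infty$.
\end{corollary}

\begin{proof}
Let $G_i$ be the group of classes in $\QQ^\times/\QQ^{\times2}$ that become squares in $L_i$,
represented by squarefree positive integers, and fix $s$. If $d$ is squarefree and large in terms of $s$ and $A$, then each
field $\QQ(\sqrt{ad})$ with $a\in G_s$ has discriminant at most $d^2$. By Theorem \ref{T1},
applied to the finitely many subsets of $G_s$, fewer than $(18A)^3$ of these fields satisfy $R_K\leq A\log\Delta_K$.
This accounts for all cosets of $G_s$ in $G_i$, apart from a number that is bounded independently of $i$.
So the upper limit of the proportion is at most $(18A)^3/|G_s|$, and we let $s\to\infty$.
\end{proof}

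\section{Proof of Theorem \ref{T2}}\label{S3}

When the $a_j$ are independent, the characters $\chi_S$ are pairwise distinct.
This allows us to replace Lemma \ref{L:johnson} by a much more flexible statement.

\begin{lemma}\label{L:HN}
Let $a_1,\dots,a_k$ be independent, let $\cF$ be any non-empty family of subsets, and let $x(n)$ be
as in Lemma \ref{L:descent}. Let $\gamma_1,\gamma_2,\dots$ be a finite or infinite sequence of
linear forms on $F^\cF$, with rational coefficients and no common non-trivial zero, and let
$\lambda_1\geq\lambda_2\geq\cdots$ be real weights. Suppose that every fixed non-zero $c\in F^\cF$ satisfies
\begin{equation}\label{eq:HNhyp}
\Big|\sum_{S\in\cF}c_S\theta_Sx_S(n)\Big|\leq n^{\lambda_i+o(1)}\qquad(n\in\cN),
\end{equation}
where $i$ is the least index with $\gamma_i(c)\neq0$. Then $\lambda_1+\dots+\lambda_{|\cF|}\geq0$.
\end{lemma}

\begin{proof}
Choose $M$ such that $\gamma_1,\dots,\gamma_M$ already have no common non-trivial zero.
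Any linear form $\ell$ over $F$ can be written as $\ell(x)=\sum_Sc_S\theta_Sx_S$. If $\ell\neq0$, we call the
least $i$ with $\gamma_i(c)\neq0$ the \emph{order} of $\ell$. Let $W_i$ consist of $0$ and the forms of
order at least $i$, so that $W_{i+1}$ has codimension at most one in $W_i$, and $W_{M+1}=0$.

For a space $U$ of rational forms, let $I(U)$ be the set of orders of the non-zero elements of $U_F$.
It has exactly $\dim U$ elements. Define
\begin{equation}\label{eq:omega}
\omega(U)=\sum_{i\in I(U)}\lambda_i
=\lambda_1\dim U-\sum_{i=2}^M(\lambda_{i-1}-\lambda_i)\dim(U_F\cap W_i).
\end{equation}
The second expression shows that
\begin{equation}\label{eq:submod}
\omega(U+U')+\omega(U\cap U')\leq\omega(U)+\omega(U').
\end{equation}
Let $\mu$ be the least of the finitely many values of $\omega(U)/\dim U$ with $U\neq0$.
If the conclusion fails, then $\mu<0$, as we see by taking $U$ to be the space of all rational forms.
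By \eqref{eq:submod}, the spaces with $\omega(U)=\mu\dim U$ are closed under sums.
Hence there is a largest one, say $U_0\neq0$.

Let $\sigma\in\Gal(F/\QQ)$. The semilinear bijection $\ell\mapsto T_\sigma\sigma(\ell)$ replaces $c$
by $\sigma(c)$. It preserves orders, because the $\gamma_i$ are rational, and it sends $U_F$ to
$(T_\sigma U)_F$. Thus $\omega(T_\sigma U)=\omega(U)$ for all $U$, and so $T_\sigma U_0=U_0$.
Since the characters $\chi_S$ are distinct, $2^{-k}\sum_\sigma\chi_S(\sigma)T_\sigma$ is the projection
onto the coordinate $S$. Therefore $U_0$ contains one of the coordinates.

Let $U_1\subset U_0$ be given by Lemma \ref{L:descent}, and let $t\geq1$ be its codimension.
We have $I(U_1)\subset I(U_0)$. For each of the $t$ indices $i\in I(U_0)\setminus I(U_1)$, pick
$\ell_i\in(U_0)_F$ of order $i$. Every non-trivial combination of these forms has order outside $I(U_1)$,
so they project to a basis of $(U_0/U_1)_F$. By \eqref{eq:HNhyp},
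\[
\prod_i|\ell_i(x(n))|\leq n^{\omega(U_0)-\omega(U_1)+o(1)}\leq n^{\mu t+o(1)},
\]
which contradicts Lemma \ref{L:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume \eqref{eq:size} and put $\rho=(r_1^2+\dots+r_k^2)^{1/2}\geq1/2$.
Let $e(S)=\sum_{j\in S}\deg f_j$. At least $2^{k-1}$ subsets satisfy $e(S)\geq E/2$.
Splitting them according to the parity of $e(S)$, we find an integer $\kappa\geq E/2$ such that
\begin{equation}\label{eq:family}
\cF=\{S:\ e(S)\geq\kappa,\ e(S)\equiv\kappa\ (\mathrm{mod}\ 2)\}
\qquad\text{satisfies}\qquad|\cF|\geq2^{k-2}.
\end{equation}
For $S\in\cF$, the number
\[
x_S=n^{(e(S)-\kappa)/2}\prod_{j\in S}v_j\prod_{j\notin S}u_j
\]
is a positive integer. For large $n$ we have a convergent expansion
\[
\theta_S\,n^{e(S)/2}\prod_{j\in S}f_j(n)^{-1/2}=\sum_{m\geq0}\psi_{S,m}\,n^{-m},
\qquad\psi_{S,m}\in\QQ,\quad\psi_{S,0}=1.
\]
Combining it with \eqref{eq:fourier}, we get
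\begin{equation}\label{eq:expansion}
\sum_{S\in\cF}c_S\theta_Sx_S=2^{-k}\sum_w\alpha_w\sum_{m\geq0}\gamma_{w,m}(c)\,n^{-m-\kappa/2},
\qquad\gamma_{w,m}(c)=\sum_{S\in\cF}c_Sw_S\psi_{S,m}.
\end{equation}
The forms $\gamma_{w,m}$ are rational, and those with $m=0$ have no common non-trivial zero.
Give $\gamma_{w,m}$ the weight $w\cdot r-m-\kappa/2$, and list the forms in order of non-increasing weight.
For fixed $c$ and $w$, the series over $m$ in \eqref{eq:expansion} is either identically zero or
bounded by a constant times its first non-zero term. So \eqref{eq:HNhyp} holds. By Lemma~\ref{L:HN},
the mean of the $|\cF|$ largest numbers $w\cdot r-m$ is at least $\kappa/2\geq E/4$.

We now bound this mean from above. Put
\[
B=\rho+3,\qquad\lambda=2B\sqrt{\log B},\qquad s=\lambda/B^2.
\]
We use the inequalities $t_+\leq e^{st}/s$, $\sum_me^{-sm}\leq1+1/s$ and
$\sum_we^{sw\cdot r}\leq2^ke^{s^2B^2/2}$. Since $1/s\leq B/2$ and $e^{s^2B^2/2-s\lambda}=B^{-2}$, they give
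\[
\frac E4\leq\lambda+\frac1{|\cF|}\sum_{w,m}(w\cdot r-m-\lambda)_+
\leq\lambda+\frac4s\Big(1+\frac1s\Big)B^{-2}\leq\lambda+2\leq3B\sqrt{\log B}.
\]
If the first assertion of the theorem fails, we may assume that $\rho\leq E/(100\sqrt{\log2E})$.
Then $B\leq7\rho\leq E$, and we arrive at the contradiction $E/4\leq21\rho\sqrt{\log2E}\leq21E/100$.

\medskip

Finally, let $f_j=a_jX$ and take $\kappa=\lfloor k/2\rfloor+1$. This is admissible in \eqref{eq:family}, because
$|\cF|=\sum_{i\geq\kappa-1}\binom{k-1}{i}\geq2^{k-2}$. Only $m=0$ occurs in \eqref{eq:expansion}, and
$\gamma_{-w,0}=(-1)^\kappa\gamma_{w,0}$. We may thus apply Lemma \ref{L:HN} with one form for each
pair $\pm w$, of weight $|w\cdot r|-\kappa/2$. The sum of $(w\cdot r)^2$ over these pairs is
$2^{k-1}\rho^2$, so by the Cauchy--Schwarz inequality
\[
\frac k4<\frac\kappa2\leq\Big(\frac{2^{k-1}\rho^2}{|\cF|}\Big)^{1/2}\leq\sqrt2\,\rho\leq\sqrt{2k}\,\max_jr_j.
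\]
Hence $\max_jr_j>\sqrt{k/32}$, which proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

Choose $k_1$ with $k_1/\log2k_1\geq10^4A^2$. If some $k_1$ of the $a_j$ are independent, then
Theorem~\ref{T2} shows that the set to be counted is finite. Otherwise the $a_j$ fall into at most
$2^{k_1}$ classes modulo squares. In that case $J\geq k/2^{k_1}$ of them have the form $a_j=ac_j^2$,
with the same $a$ and positive integers $c_j$, and we keep only these.
Let $q=\prod_jc_j$ and $m=aq^2n$. Then
\[
(q/c_j)^2f_j(n)=m+t_j,\qquad t_j=b_j(q/c_j)^2.
\]
By hypothesis, the $t_j$ form a set $\cT$ of $J$ distinct integers. After rescaling $x$, it is enough to count the
large $m\leq x$ such that, for every $t\in\cT$, the integer $m+t$ is not a square and there is a unit of norm one
\begin{equation}\label{eq:eta}
\eta_t=\frac{u_t+v_t\sqrt{m+t}}{q},\qquad 1<\eta_t\leq m^A,
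\end{equation}
with positive integers $u_t,v_t$. We may assume that $J$ is as large as we wish in terms of $A$.
Put $I=\lceil8A^2\rceil$ and $\delta=1/(16I)$.

\medskip

First we show that many of the units come from a single pair of polynomials.

\begin{lemma}\label{L:pade}
If $m$ is large and \eqref{eq:eta} holds for all $t\in\cT$, then there are non-zero polynomials
$P,Q$, coprime in $\ZZ[X]$, of degree less than $I$ and with coefficients $O(m^{A+1})$, such that
\begin{equation}\label{eq:relation}
(P(t),Q(t))=z_t(u_t,v_t),\qquad z_t\in\QQ^\times,
\end{equation}
for at least $J/(21A)-I$ elements $t\in\cT$.
\end{lemma}

\begin{proof}
There are $T\in(0,A]$ and a subset $\cT'\subseteq\cT$ with at least $J/(21A)$ elements such that
$m^{T-1/20}<\eta_t\leq m^T$ for $t\in\cT'$. For these $t$ we have
\[
v_t\ll m^{T-1/2},\qquad u_t-v_t\sqrt{m+t}\ll m^{1/20-T}.
\]
For polynomials $P$ and $Q=\sum_lQ_lX^l$ of degree less than $I$, write
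\[
\Phi(X)=P(X)-Q(X)\sqrt{m+X}=\sum_{l\geq0}\Phi_lX^l.
\]
The quantities $Q_l,\Phi_l$ with $l<I$ are $2I$ real linear forms in the coefficients of $P$ and $Q$,
with determinant $\pm1$. We ask that
\[
|Q_l|\leq m^{-1/8}\min(m^T,m^{I-l-T}),\qquad|\Phi_l|\leq m^{3/8-T}\qquad(0\leq l<I).
\]
The product of these bounds is a power of $m$ with exponent
\[
\frac I4-\sum_{s=1}^I(2T-s)_+\geq\frac I4-2T^2\geq0.
\]
So Minkowski's linear forms theorem gives an integral solution $(P,Q)\neq(0,0)$, whose coefficients
are $O(m^{A+1})$.

At $X=t$, the terms of degree at least $I$ in $Q_lX^l\sqrt{m+X}$ contribute
$O(|Q_l|m^{1/2-I+l})=O(m^{3/8-T})$. Hence $\Phi(t)\ll m^{3/8-T}$, and for $t\in\cT'$ we find
\[
P(t)v_t-Q(t)u_t=\Phi(t)v_t-Q(t)\big(u_t-v_t\sqrt{m+t}\big)\ll m^{-1/8}+m^{-1/8+1/20}.
\]
The left-hand side is an integer, so it is zero. If one of $P,Q$ were zero, the other would vanish on
$\cT'$, which is impossible as $|\cT'|\geq I$. Finally, we divide $P$ and $Q$ by their greatest common
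divisor in $\ZZ[X]$. This costs fewer than $I$ elements of $\cT'$, and it preserves the bound on the
coefficients, because the degrees are bounded. Coprimality ensures that $z_t\neq0$.
\end{proof}

Now consider the polynomial
\[
N(X)=P(X)^2-(m+X)Q(X)^2\in\ZZ[X].
\]
Its two terms have degrees of opposite parity, so $1\leq\deg N<2I$. It turns out that they cancel
almost completely.

\begin{lemma}\label{L:norm}
The coefficients of $N$ are $O(m^{2\delta})$.
\end{lemma}

\begin{proof}
Let $g_t=\gcd(P(t),Q(t))$ for $t\in\cT$. The ideal $(P,Q)$ contains a non-zero integer
$\varrho\ll m^{2I(A+1)}$, namely the resultant, or one of $P,Q$ if it is constant. Each $g_t$ divides $\varrho$.

Let $\Omega=\prod_{t<t'}(t'-t)$, the product being taken over $\cT$. If a prime power divides $g_t$ for $I$
different values of $t$, then by Cramer's rule it divides $\Omega$ times each coefficient of $P$
and $Q$. These coefficients are jointly coprime, so it divides $\Omega$. Thus, for each prime,
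fewer than $I$ of the $g_t$ contain it to a higher power than $\Omega$ does. It follows that
$\prod_tg_t$ divides $\Omega^J\varrho^I$, and so
\[
\prod_{t\in\cT}g_t\ll m^{2I^2(A+1)}.
\]
For large $m$, at most $2I^2(A+1)/\delta+1$ of the $g_t$ can therefore exceed $m^\delta$, and this
bound depends on $A$ only. As $J$ is large, there are $2I$ elements $t$ that satisfy both
\eqref{eq:relation} and $g_t\leq m^\delta$. For them $|z_t|\leq g_t$, so $N(t)=q^2z_t^2\ll m^{2\delta}$.
Lagrange interpolation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\xi$ is a root of $N$, then $Q(\xi)\neq0$ by coprimality, and
\begin{equation}\label{eq:square}
m+\xi=\alpha^2,\qquad\alpha=P(\xi)/Q(\xi)\in\QQ(\xi).
\end{equation}

Suppose first that $N$ has two distinct roots $\xi,\xi'$, and let $\alpha,\alpha'$ be as in \eqref{eq:square}.
By Lemma~\ref{L:norm} there are $O(x^{4I\delta})=O(x^{1/4})$ choices for $(N,\xi,\xi')$, and we fix one.
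Let $b$ be the leading coefficient of $N$, and let $K=\QQ(\xi,\xi')$, a field of bounded degree.
Both $\beta=b(\alpha+\alpha')$ and $b(\alpha-\alpha')$ are integers of $K$, and their product is the
fixed non-zero number $b^2(\xi-\xi')$, of norm $x^{O(1)}$. Hence $\beta$ determines $\alpha$, and so $m$.

By the divisor bound, there are $x^{o(1)}$ possibilities for the ideal $(\beta)$. All conjugates
of $\beta$ are at most $x^{O(1)}$ in absolute value, and its norm is a non-zero integer. So the vector
$(\log|\sigma\beta|)_\sigma$ lies in one of $(\log x)^{O(1)}$ unit cubes. Two generators of one ideal
that lie in the same cube differ by a unit of bounded degree with bounded conjugates, and there are $O(1)$
such units. Altogether, this case accounts for at most $x^{1/4+o(1)}$ values of $m$.

\medskip

Suppose now that $N=b(X-\xi)^e$. Then $\xi$ and $\alpha$ are rational and $\xi\ll m^{2\delta}$, so
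$0<|\alpha|\ll\sqrt x$. The polynomial $\Theta(Y)=P(Y^2-m)+YQ(Y^2-m)$ satisfies
\[
\Theta(Y)\Theta(-Y)=b(Y^2-\alpha^2)^e,\qquad\Theta(\alpha)=2\alpha Q(\xi)\neq0.
\]
It is therefore a constant multiple of $(\alpha+Y)^e$. Taking $Y=\pm\sqrt{m+t}$, with $t$ as in
\eqref{eq:relation}, we obtain
\[
\eta_t^2=\bigg(\frac{\alpha+\sqrt{m+t}}{\alpha-\sqrt{m+t}}\bigg)^e.
\]
So the number in brackets is a unit, and its trace $4\alpha^2/(\xi-t)-2$ is an integer.
This is a condition of Richaud--Degert type on $m+t=\alpha^2-(\xi-t)$, like the one behind \eqref{eq:runs}.

Write $|\alpha|=y/z$ in lowest terms and put $M=y^2-mz^2$, which is coprime to $z$. We have shown that
the non-zero integer $M_t=M-tz^2$ divides $4y^2$ for at least six values of $t\in\cT$.
Fix these six values, fix $M$ and $z$, and let $H=\max(|M|,z^2)$. For $t\neq t'$, the number
$\gcd(M_t,M_{t'})$ divides $t-t'$, while $\max(|M_t|,|M_{t'}|)\gg H$.
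Hence the least common multiple of the six numbers $M_t$ is $\gg H^5$, and $2y$ must be a positive multiple of a
fixed integer $\gg H^{5/2}$. Since $y\ll\sqrt{Hx}$, there are $O(\sqrt x/H^2)$ choices for $y$, and each
determines $m$. There are $O(H_0^{3/2})$ pairs $(M,z)$ with $H\leq H_0$, so the sum of $H^{-2}$
over all pairs converges. This case therefore accounts for $O(\sqrt x)$ values of $m$, and the
proof is complete.
\end{proof}

\end{document}
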